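\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\vph}{\varphi}
\newcommand{\lng}{\langle}
\newcommand{\rng}{\rangle}
\newcommand{\tT}{\widetilde{\Theta}}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Minimizing generalized stochastic flows]{Minimizing generalized stochastic flows\\ by conditioning on the noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Antoniouk, Arnaudon and Cruzeiro that the $q$-energy attains its infimum over the generalized stochastic flows with a given endpoints configuration. Each such flow solves a linear equation driven by a Brownian motion. Conditioning on this Brownian motion moves a minimizing sequence to the Wiener space, where a weak limit is a minimizer. No tightness criterion and no convergence theorem for semimartingales is needed.

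The proof covers every $q>1$, and shows in addition that the minimizer can be chosen adapted to its driving noise.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The velocity $u$ of a perfect incompressible fluid is governed by the Euler equations
\begin{equation}
\partial_t u+(u\cdot\nabla)u=-\nabla p,\qquad \Div u=0 .
\end{equation}
Arnold \cite{Arnold} interpreted the flow $g_t$ of $u$ as a geodesic in the group of volume preserving diffeomorphisms, that is, as a critical point of the action
\begin{equation}\label{action}
\frac12\int_0^T\!\!\int |\partial_t g_t(x)|^2\,dx\,dt .
\end{equation}
Two configurations that are close in a strong Sobolev norm are joined by a geodesic \cite{EM}, but in general a shortest path need not exist \cite{Shnirelman}. Brenier \cite{Brenier} recovered existence by minimizing over probability measures on paths, which he called generalized flows.

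For the Navier--Stokes equations
\begin{equation}
\partial_t u+(u\cdot\nabla)u=\nu\Delta u-\nabla p,\qquad \Div u=0,
\end{equation}
one lets the particles diffuse and replaces the velocity in \eqref{action} by their drift. This principle goes back to \cite{NYZ,Yasue} and was developed in \cite{CC,AC}. With an exponent $q$ in place of $2$ it leads to equations of porous media type \cite{AA}.

Antoniouk, Arnaudon and Cruzeiro \cite{AAC} carried Brenier's relaxation over to this setting. They describe a stochastic flow $g_t$ by the real semimartingales $\int\vph(x)\psi(g_t(x))\,dx$, and keep as axioms the positivity, the marginals and the covariations of this family. Their main result \cite[Theorem~3.4]{AAC} is that the energy has a minimizer among the generalized flows so defined, for any endpoints configuration that can be reached with finite energy.

Their proof, the only one we know of, works with laws. It applies Zheng's tightness theorem \cite{Zheng} to countably many test functions, assembles a limit by diagonal extraction and Kolmogorov's extension theorem, and identifies its covariations. It then extends the limit to all test functions, and bounds its drift by a theorem of Meyer and Zheng \cite{MZ}. Tightness is also the tool in \cite{ACF}, for a related problem in which incompressibility holds only in the mean. Under that weaker constraint the quadratic problem can be treated as a convex entropy minimization \cite{ACLZ}.

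We show that the problem of \cite{AAC} is convex too, once the noise is fixed. The only nonlinear axiom is the one on covariations, and it amounts to a \emph{linear} stochastic equation (Lemma~\ref{noise}). Conditional expectation given the noise and weak limits both respect this equation and the other axioms, and neither increases the energy (Lemma~\ref{average}). Applying these two operations to a minimizing sequence proves the theorem (Theorem~\ref{main}). Besides elementary It\^o calculus, we use only L\'evy's characterization of Brownian motion and the weak compactness of balls in reflexive spaces. From \cite{AAC} we take only the definitions. We do not revisit its constructions of flows with prescribed drift.

Each ingredient has precedents. Lemma~\ref{noise} is a form of the classical representation of martingales as stochastic integrals (see \cite[Chapter~8]{DZ}). Linear equations for random Markov kernels, and the filtering of their solutions by the noise, come from Le Jan and Raimond \cite{LJR1,LJR2}. Weak compactness on a fixed probability space is a standard tool for linear stochastic transport equations \cite{FGP} and for convex control problems \cite[Chapter~2]{YZ}, and Gess and Lasarzik \cite{GL} recently used it for the stochastic Euler equations. That convexity yields optimal controls adapted to the noise is also familiar, see for instance \cite{CDL}. Our contribution is to observe that these devices apply to generalized flows and replace the whole analysis of limits in law.

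\section{Generalized stochastic flows}

Let $M$ be a compact Riemannian manifold without boundary, $dx$ its normalized volume, and $(\cdot,\cdot)$ the scalar product of $L^2(M)$. Let $\cH$ be a Hilbert space with a finite or countable orthonormal basis $(e_i)$, and let $\sigma$ be a $C^2$ section of $\mathrm{Hom}(\cH,TM)$ with $\sigma\sigma^*=\mathrm{id}$. We write $\sigma_i\psi=\lng\nabla\psi,\sigma(e_i)\rng$, so that $\sum_i(\sigma_i\psi)^2=|\nabla\psi|^2$. We fix $T>0$ and $q>1$.

Filtrations satisfy the usual conditions, and indistinguishable processes are identified. A cylindrical Brownian motion $W=(W^i)$ is a family of independent real Brownian motions, one for each $e_i$, which is adapted and whose increments after any time $s$ are independent of $\cF_s$. The \emph{Wiener space} $\Omega^0$ is the canonical space of such a family, with coordinate process $W^0$ and augmented natural filtration.

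For $1<r<\infty$ and a separable Hilbert space $E$, let $\LL^r(\Omega;E)$ be the reflexive Banach space of predictable $E$-valued processes on $\Omega$ with
\[
\|Z\|_{\LL^r}^r=\EE\int_0^T|Z_t|^r\,dt<\infty .
\]
``Almost everywhere'' (a.e.) refers to $dt\otimes\PP$. The next three definitions are those of \cite[Section~2]{AAC}.

\begin{definition}\label{GF}
A \emph{generalized flow} is a family of continuous real semimartingales $(\Theta_t(\vph,\psi))_{t\in[0,T]}$ on one filtered probability space, depending bilinearly on $\vph,\psi\in C^\infty(M)$, with the following properties. For all test functions, almost surely for all $t$,
\begin{enumerate}
\item $\Theta_t(\vph,1)=\int_M\vph\,dx$;
\item $\Theta_t(1,\psi)=\int_M\psi\,dx$;
\item $\Theta_0(\vph,\psi)=(\vph,\psi)$;
\item $\Theta_t(\vph,\psi)\ge0$ if $\vph,\psi\ge0$;
\item $|\Theta_t(\vph,\psi)|\le\|\vph\|_{L^2(M)}\|\psi\|_{L^2(M)}$;
\item $[\Theta(\vph,\psi),\Theta(\vph',\psi')]_t=\int_0^t\sum_i\Theta_s(\vph,\sigma_i\psi)\,\Theta_s(\vph',\sigma_i\psi')\,ds$.
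\end{enumerate}
\end{definition}

By (5), $\Theta(\vph,\psi)$ extends by continuity to $\psi\in L^2(M)$, as a continuous adapted process that still satisfies (5). This gives a meaning to (6), where $\sigma_i\psi$ need not be smooth. The integrand in (6) is $\lng H_s(\vph,\psi),H_s(\vph',\psi')\rng$, where
\begin{equation}\label{H}
H_t(\vph,\psi)=\sum_i\Theta_t(\vph,\sigma_i\psi)\,e_i,\qquad
|H_t(\vph,\psi)|\le\|\vph\|_{L^2(M)}\|\nabla\psi\|_{L^2(M)} .
\end{equation}

\begin{definition}\label{energy}
Suppose that, for all $\vph,\psi\in C^\infty(M)$, the finite variation part of
\[
\tT_t(\vph,\psi)=\Theta_t(\vph,\psi)-\frac12\int_0^t\Theta_s(\vph,\Delta\psi)\,ds
\]
is absolutely continuous. Its derivative, chosen predictable, is the \emph{drift} $D\tT(\vph,\psi)$. A \emph{test system} consists of finitely many smooth functions $\vph_1,\dots,\vph_m$, $\psi_1,\dots,\psi_\ell$ such that
\[
\vph_j\ge0,\quad \vph_j\not\equiv0,\quad \sum_j\vph_j=1,\quad
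\sum_k\lng\nabla\psi_k,v\rng^2\le|v|^2\ \text{ for all } v\in TM .
\]
The \emph{$q$-energy} of $\Theta$ is the supremum over all test systems
\begin{equation}\label{Eq}
\cE'_q(\Theta)=\frac1q\,\sup\ \sum_{j=1}^m\Big(\int_M\vph_j\,dx\Big)^{1-q}\,
\Big\|\big(D\tT(\vph_j,\psi_k)\big)_{1\le k\le\ell}\Big\|_{\LL^q}^q ,
\end{equation}
with the Euclidean norm on $\RR^\ell$. If the drift does not exist, the energy is infinite.
\end{definition}

In \cite{AAC} the weight in \eqref{Eq} appears as $\Theta_t(\vph_j,1)^{-\alpha q/2}$ with $\alpha=2(q-1)/q$, which is the same by (1). The drift is bilinear, because the decomposition of a continuous semimartingale is unique.

\begin{definition}
Let $\eta$ be a probability measure on $M\times M$ whose two marginals are $dx$. The flow $\Theta$ has \emph{endpoints configuration} $\eta$ if
\[
\EE\,\Theta_T(\vph,\psi)=\int_{M\times M}\vph(x)\psi(y)\,\eta(dx,dy)\qquad\text{for all }\vph,\psi\in C^\infty(M).
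\]
\end{definition}

We need one estimate, a qualitative form of \cite[Lemma~2.12]{AAC}.

\begin{lemma}\label{bound}
For $\vph,\psi\in C^\infty(M)$ there is a constant $C=C(\vph,\psi,q)$ such that $\|D\tT(\vph,\psi)\|_{\LL^q}\le C\,\cE'_q(\Theta)^{1/q}$ for every generalized flow $\Theta$ of finite energy.
\end{lemma}

\begin{proof}
If $0<\vph<1$ and $|\nabla\psi|\le1$, then $(\vph,1-\vph;\psi)$ is a test system whose weights in \eqref{Eq} are at least $1$. Hence $\|D\tT(\vph,\psi)\|_{\LL^q}^q\le q\,\cE'_q(\Theta)$. Such functions $\vph$ span $C^\infty(M)$, and so do such functions $\psi$. The claim follows by bilinearity.
\end{proof}

\section{Constructing the noise and averaging over the rest}

\begin{lemma}\label{noise}
Let $\Theta$ be a generalized flow of finite energy on $\Omega$. On the product of $\Omega$ with the Wiener space there is a cylindrical Brownian motion $W$ such that, for all $\vph,\psi\in C^\infty(M)$,
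\begin{equation}\label{linear}
\Theta_t(\vph,\psi)=(\vph,\psi)+\int_0^t\lng H_s(\vph,\psi),dW_s\rng+\int_0^tB_s(\vph,\psi)\,ds,
\end{equation}
where $H$ is given by \eqref{H} and $B(\vph,\psi)=\frac12\Theta(\vph,\Delta\psi)+D\tT(\vph,\psi)$.
\end{lemma}

\begin{proof}
Let $W'$ be the Brownian motion on the second factor. Adding this independent factor does not change the semimartingale decompositions, hence neither the drift nor the energy. For $a=(\vph,\psi)$ let $N^a$ be the martingale part of $\Theta(a)$. We must find $W$ with $N^a=\int\lng H(a),dW\rng$ for all $a$.

In $\LL^2(\Omega\times\Omega^0;\cH)$, let $V$ be the closure of the set of finite sums $f=\sum_ac^aH(a)$ with $c^a$ real, bounded and predictable. For such sums put $I(f)=\sum_a\int c^a\,dN^a$. By (6) and the independence of $W'$,
\begin{equation}\label{bracket}
[I(f),I(g)]_t=\int_0^t\lng f_s,g_s\rng\,ds
\end{equation}
and $[I(f),W'^{\,i}]=0$. In particular $\EE\,I(f)_T^2=\|f\|_{\LL^2}^2$. So $I$ is well defined and extends to a linear isometry from $V$ into the continuous square integrable martingales. Both bracket identities persist, by the Kunita--Watanabe inequality.

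For $g\in V^\perp$ put $I(g)=\int\lng g,dW'\rng$, and extend $I$ linearly to $V\oplus V^\perp$. If $f\in V$ and $g\in V^\perp$, then $cf\in V$ for every bounded predictable $c$, so $\EE\int_0^Tc\,\lng f,g\rng\,dt=0$. Thus $\lng f,g\rng=0$ a.e. Since also $[I(f),I(g)]=0$, identity \eqref{bracket} holds on the whole space.

Set $W^i=I(e_i)$. These are continuous martingales starting at $0$ with $[W^i,W^j]_t=\delta_{ij}t$, so by L\'evy's theorem \cite[Theorem~IV.3.6]{RY} they form a cylindrical Brownian motion. As $N^a=I(H(a))$, \eqref{bracket} gives $d[N^a,W^i]=\lng H(a),e_i\rng\,dt$. Therefore $N^a-\int\lng H(a),dW\rng$ has quadratic variation $\int(1-2+1)|H(a)|^2\,dt=0$, and it vanishes.
\end{proof}

To pass to the limit for all test functions at once, we fix a free ultrafilter $\cU$ on $\NN$. Recall that every sequence in a compact Hausdorff space has a limit $\lim_\cU$ along $\cU$, which is the ordinary limit when the latter exists.

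\begin{lemma}\label{average}
For each $n$ let $\Omega^n$ be a filtered probability space with a cylindrical Brownian motion $W^n$. To every sequence $Z^n\in\LL^r(\Omega^n;E)$ with bounded norms one can associate a process $\Lambda(Z^n)\in\LL^r(\Omega^0;E)$, not depending on the choice of $r\in(1,\infty)$, in such a way that:
\begin{enumerate}
\item[(a)] $\Lambda$ is linear, acts coordinatewise on $E$, fixes constants, and preserves a.e.\ inequalities between real processes;
\item[(b)] $\|\Lambda(Z^n)\|_{\LL^r}\le\lim_\cU\|Z^n\|_{\LL^r}$ and $\EE\int_0^T\Lambda(Z^n)\,dt=\lim_\cU\EE\int_0^TZ^n\,dt$;
\item[(c)] for $b^n$ bounded in $\LL^r(\Omega^n;\RR)$ and $h^n$ bounded in $\LL^2(\Omega^n;\cH)$,
\[
\Lambda\Big(\int_0^\cdot b^n\,ds\Big)=\int_0^\cdot\Lambda(b^n)\,ds,\qquad
\Lambda\Big(\int_0^\cdot\lng h^n,dW^n\rng\Big)=\int_0^\cdot\lng\Lambda(h^n),dW^0\rng .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
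We first condition on the noise. Fix $n$ and write $W=W^n$. Let $\pi_n$ be the conditional expectation on $[0,T]\times\Omega^n$ given $(t,W)$, so that $(\pi_nZ)_t=\EE[Z_t\mid W]$ for almost every $t$. Being a function of $(t,W)$, $\pi_nZ$ can be viewed as a process on $\Omega^0$. The map $\pi_n$ has the properties listed in (a), contracts $L^r$ norms, preserves $\EE\int_0^T\cdot\,dt$, and commutes with $\int_0^\cdot ds$ by Fubini's theorem.

Take $Z=\xi\,1_{(s,u]}\,e$, with $\xi$ bounded and $\cF_s$-measurable and $e$ a basis vector of $E$. The increments of $W$ after $s$ are independent of $\cF_s$, so $\bar\xi=\EE[\xi\mid W]$ depends only on $W|_{[0,s]}$. Hence $\pi_nZ=\bar\xi\,1_{(s,u]}\,e$ is predictable on $\Omega^0$. When $E=\cH$ and $e=e_i$ we also get
\[
\EE\Big[\int_0^t\lng Z,dW\rng\Bigm|W\Big]=\bar\xi\,(W^i_{t\wedge u}-W^i_{t\wedge s})=\int_0^t\lng\pi_nZ,dW\rng .
\]
Such processes span a dense subspace, and the It\^o integral is a bounded operator from $\LL^2(\,\cdot\,;\cH)$ to $\LL^2(\,\cdot\,;\RR)$. So $\pi_n$ maps $\LL^r(\Omega^n;E)$ into $\LL^r(\Omega^0;E)$ and commutes with the It\^o integral.

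Balls of $\LL^r(\Omega^0;E)$ are weakly compact, so we may define
\[
\Lambda(Z^n)=\lim_\cU\pi_nZ^n\qquad\text{weakly in }\LL^r(\Omega^0;E).
\]
This limit is determined by testing against bounded processes, so it does not depend on $r$. Weak limits are linear, preserve nonnegativity, and commute with bounded linear maps, in particular with coordinates, with $\EE\int_0^T\cdot\,dt$ and with the two integrals in (c). The norm is weakly lower semicontinuous. This proves (a), (b) and (c).
\end{proof}

\section{Existence of a minimizing generalized flow}

\begin{definition}
Let $\cH'_q(\eta)$ be the set of laws of generalized flows, on arbitrary filtered probability spaces, with finite $q$-energy and endpoints configuration $\eta$. Let $\cE'_q(\eta)$ be the infimum of the $q$-energies of these flows, with $\inf\emptyset=\infty$.
\end{definition}

The first assertion below is \cite[Theorem~3.4]{AAC}.

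\begin{thm}\label{main}
Let $q>1$ and assume $\cE'_q(\eta)<\infty$. Then some generalized flow $\Theta$ with law in $\cH'_q(\eta)$ satisfies $\cE'_q(\Theta)=\cE'_q(\eta)$. Moreover, $\Theta$ can be chosen on the Wiener space, adapted to $W^0$ and solving \eqref{linear} with $W=W^0$.
\end{thm}

\begin{proof}
Take generalized flows $\Theta^n$ with endpoints configuration $\eta$ and finite energies tending to $\cE'_q(\eta)$. By Lemma~\ref{noise} we may assume that $\Theta^n$ solves \eqref{linear} for a cylindrical Brownian motion $W^n$, with coefficients $H^n$ and $B^n$. Let $\Lambda$ be given by Lemma~\ref{average}. For $\vph,\psi\in C^\infty(M)$ and $\chi\in L^2(M)$ set
\begin{align*}
\theta(\vph,\chi)&=\Lambda\big(\Theta^n(\vph,\chi)\big),&
\delta(\vph,\psi)&=\Lambda\big(D\tT^n(\vph,\psi)\big),\\
h(\vph,\psi)&=\Lambda\big(H^n(\vph,\psi)\big),&
b(\vph,\psi)&=\Lambda\big(B^n(\vph,\psi)\big).
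\end{align*}
The two sequences on the left are uniformly bounded, by (5) and \eqref{H}. The two on the right are bounded in $\LL^q$, by Lemma~\ref{bound} and (5). By (a), the four maps are bilinear and
\begin{equation}\label{hb}
h(\vph,\psi)=\sum_i\theta(\vph,\sigma_i\psi)\,e_i,\qquad
b(\vph,\psi)=\tfrac12\theta(\vph,\Delta\psi)+\delta(\vph,\psi).
\end{equation}
Define a bilinear family of continuous semimartingales on $\Omega^0$ by
\begin{equation}\label{limit}
\Theta_t(\vph,\psi)=(\vph,\psi)+\int_0^t\lng h_s(\vph,\psi),dW^0_s\rng+\int_0^tb_s(\vph,\psi)\,ds .
\end{equation}

\emph{The family $\Theta$ is a generalized flow.} Property (3) is clear. Applying $\Lambda$ to equation \eqref{linear} for $\Theta^n$ and using (c), we obtain
\begin{equation}\label{same}
\Theta(\vph,\psi)=\theta(\vph,\psi)\quad\text{a.e.}
\end{equation}
By (a), $\theta$ satisfies (1), (2), (4) and (5) a.e., the last one for every second argument in $L^2(M)$. Since $\Theta$ has continuous paths, it satisfies these four properties almost surely for all $t$. By (5) and density, \eqref{same} extends to $\psi\in L^2(M)$. We may therefore replace $\theta$ by $\Theta$ in \eqref{hb}. Then \eqref{limit} gives (6), shows that $D\tT=\delta$, and is equation \eqref{linear} with $W=W^0$.

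\emph{Its endpoints configuration is $\eta$.} Take expectations in \eqref{limit} and \eqref{linear}. By (b),
\[
\EE\,\Theta_T(\vph,\psi)=(\vph,\psi)+\lim_\cU\EE\int_0^TB^n_t(\vph,\psi)\,dt
=\lim_\cU\EE\,\Theta^n_T(\vph,\psi),
\]
and every term of the last sequence equals $\int\vph(x)\psi(y)\,\eta(dx,dy)$.

\emph{Its energy is minimal.} Fix a test system and put $w_j=(\int_M\vph_j\,dx)^{1-q}$. By (a), and (b) with $E=\RR^\ell$,
\begin{align*}
\frac1q\sum_{j=1}^mw_j\big\|(\delta(\vph_j,\psi_k))_k\big\|_{\LL^q}^q
&\le\lim_\cU\frac1q\sum_{j=1}^mw_j\big\|(D\tT^n(\vph_j,\psi_k))_k\big\|_{\LL^q}^q\\
&\le\lim_{n\to\infty}\cE'_q(\Theta^n)=\cE'_q(\eta).
\end{align*}
The supremum over test systems gives $\cE'_q(\Theta)\le\cE'_q(\eta)$. So the law of $\Theta$ lies in $\cH'_q(\eta)$, and equality holds by the definition of $\cE'_q(\eta)$.
\end{proof}

\begin{remark}
The theorem is insensitive to two conventions made above.

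First, we let exceptional sets depend on the test functions. To avoid this, restrict $\Theta$ to a countable $\mathbb{Q}$-subspace of $C^\infty(M)$ that contains $1$ and is uniformly dense, discard one null set, and extend pathwise by (5). The resulting version is bilinear and satisfies (1)--(5) for all test functions outside that single set.

Second, we computed drifts in the given filtration. One may prefer the filtration generated by the flow, so that the energy depends on the law alone. Passing to it keeps (1)--(6) and replaces the drift by its predictable projection, which by Jensen's inequality does not increase \eqref{Eq}. The infimum is therefore the same, and the same flow attains it.
\end{remark}

\end{document}
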